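\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{A short proof of the classification of special modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kildetoft and Mazorchuk proved that the special modules over a finite dimensional
positively based algebra are in bijection with its idempotent two-sided cells.
We give a short proof from the Perron-Frobenius Theorem and elementary module theory.
The argument also shows that the left cells inside an arbitrary two-sided cell are
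incomparable, and it leads to a linear test for a simple module to be special.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Special representations of Weyl groups go back to Lusztig, see \cite{Lu1}. In \cite{KM},
Kildetoft and Mazorchuk extended this notion to any finite dimensional algebra with a basis
whose structure constants are non-negative. A positive combination of the basis elements
acts on a transitive module, such as a left cell module, by a positive matrix. The
composition factor which carries the Perron-Frobenius eigenvalue is called {\em special}.
The main result of \cite{KM}, namely Theorem~21 together with Corollary~23, says that this
factor is determined by a two-sided cell, the {\em apex} of the module, and that one
obtains a bijection between special modules and idempotent two-sided cells.

The proof in \cite{KM} has several stages. Continuity of eigenvalues and connectedness show
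that the choice of the positive combination is irrelevant (Theorem~5). Projective covers
and the Schauder fixed point theorem control the image of the positive cone (Lemma~11 and
Proposition~12). The theory of the apex is then developed separately (Propositions~14, 15
and~17). Finally, a primitive idempotent is constructed as a limit and analysed using
Flor's description of non-negative idempotent matrices in \cite{Fl} (Proposition~18).
The comparison of left cell modules (Theorem~6) and the first of these stages are
repeated, for the $p$-canonical basis, in \cite[Section~3]{Je}.

We replace these stages by two observations. First, the special factor sits at the step
where a composition series first meets the cone of non-negative vectors. This description
involves no positive combination, and it shows that a transitive module and its special
factor are annihilated by the same basis elements. Second, if $a$ is the sum of all basis
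elements, then $x\mapsto axa$ acts by a positive matrix on the bimodule of a two-sided cell.
Its two Perron-Frobenius eigenvectors force this bimodule to be the direct sum of its left
cell modules. With these facts at hand, the order of the argument can be reversed: we
identify the special factor first, and the properties of the apex follow. Apart from the
Perron-Frobenius Theorem, which is needed to define special modules, no limits or topology
are involved, and the ground field needs no separate treatment. No result of \cite{KM}
is assumed.

Some ingredients are borrowed. Lemma~\ref{lemhom} isolates the last step in the proof of
\cite[Theorem~6]{KM}, and right multiplication is used there as in our
Corollary~\ref{corinv}. Applying the Perron-Frobenius Theorem to an operator which commutes
with the action is a standard device for fusion rings, see \cite[Section~3.3]{EGNO}. It is
used for the asymptotic Hecke algebra in \cite[Section~2]{Lu2}. The computation in
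Proposition~\ref{propsplit} is an instance of the classical fact that a non-negative matrix
with positive left and right eigenvectors is a direct sum of irreducible blocks, see
\cite[Chapter~XIII, \S4]{Ga}. The incomparability of left cells in that proposition is
obtained in \cite[Corollary~19]{KM} under an extra hypothesis, which holds for idempotent
cells, see also \cite[Proposition~1]{Ma}.

Section~\ref{s2} fixes the notation. The two observations are proved in Sections~\ref{s3}
and~\ref{s4}, and the classification is deduced in Section~\ref{s5}. Section~\ref{s6} is not
part of the proof. There we answer, over $\bbR$ and $\bbC$, the question at the end of
\cite{KM} of how to recognize a special module.

\section{Positively based algebras: cells and modules}\label{s2}

\subsection{Cells}\label{s2.1}

The setup is that of \cite{KM}. We fix a subfield $\Bbbk$ of $\bbC$ and a $\Bbbk$-algebra $A$
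with a basis $a_1=1,a_2,\dots,a_n$ whose structure constants are non-negative real numbers.
Modules are finite dimensional. A vector or a matrix is {\em non-negative} (respectively,
{\em positive}) if all its entries are non-negative (respectively, positive) real numbers. Put
\begin{displaymath}
a:=a_1+a_2+\dots+a_n.
\end{displaymath}
Write $i\leq_L j$ if $a_j$ occurs, with a non-zero coefficient, in $aa_i$. Write $i\leq_J j$
if $a_j$ occurs in $aa_ia$. Since nothing cancels in these products, these are the left and
two-sided preorders of \cite{KM}. Their equivalence classes are the {\em left cells} and the
{\em two-sided cells}. Each two-sided cell is a union of left cells. A two-sided cell $\cJ$
is {\em idempotent} if $a_k$ occurs in $a_ia_j$ for some $i,j,k\in\cJ$.

\subsection{Cell modules and cell bimodules}\label{s2.2}

A left cell $\cL$ and a two-sided cell $\cJ$ give rise to the left module and the bimodule
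\begin{displaymath}
C_{\cL}:=\frac{\spn\{a_i: i\geq_L\cL\}}{\spn\{a_i: i>_L\cL\}},\qquad
M(\cJ):=\frac{\spn\{a_i: i\geq_J\cJ\}}{\spn\{a_i: i>_J\cJ\}}.
\end{displaymath}
Each has a basis indexed by the cell. The action is computed by multiplying in $A$ and
deleting all terms outside the cell. In particular,
\begin{equation}\label{eq1}
a_iC_{\cL}\neq 0\quad\text{implies}\quad i\leq_J\cL.
\end{equation}

\subsection{Transitive modules and the apex}\label{s2.3}

A {\em transitive module} is a non-zero left $A$-module with a fixed basis in which each
$a_i$ acts by a non-negative matrix and $a$ acts by a positive matrix. Every $C_{\cL}$ is
transitive.

A two-sided cell $\cJ$ is called the {\em apex} of a module $X$ if, for all $i$,
\begin{displaymath}
a_iX\neq 0\quad\text{if and only if}\quad i\leq_J\cJ.
\end{displaymath}
If the apex exists, it is unique and depends only on the isomorphism class of $X$.

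\section{Special subquotients and the positive cone}\label{s3}

\subsection{The Perron-Frobenius Theorem}\label{s3.1}

We need the following form of the theorem, see \cite{Pe} or \cite[Chapter~XIII, \S2]{Ga}.

\begin{theorem}[Perron-Frobenius]\label{thmpf}
The spectral radius $\lambda$ of a positive square matrix $T$ is positive and is a simple
root of the characteristic polynomial of $T$. There are a positive column $v$ and a
positive row $f$ such that $Tv=\lambda v$ and $fT=\lambda f$.
\end{theorem}

Note that $fw>0$ for each non-zero non-negative column $w$. Hence every non-negative
eigenvector of $T$ has eigenvalue $\lambda$.

\subsection{Special subquotients}\label{s3.2}

For a module $X$, put $X_{\bbC}:=\bbC\otimes_{\Bbbk}X$. By an eigenvalue on $X$ we mean an
eigenvalue on $X_{\bbC}$. Let $V$ be transitive and let $\bc\in(\bbR_{>0}\cap\Bbbk)^n$. Then
$a(\bc):=\sum_i c_ia_i$ acts on $V$ by a positive matrix. Its Perron-Frobenius eigenvalue is
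a simple root, so it occurs on exactly one factor of any composition series of $V$. This
factor is the {\em special subquotient} of $V$ with respect to $\bc$. By the
Jordan-H\"older Theorem, it is well defined up to isomorphism and has multiplicity one
in $V$. A simple module is {\em special} if it arises in this way.

\begin{proposition}\label{propcone}
Let $V$ be a transitive module.
\begin{enumerate}
\item[(i)] The special subquotient of $V$ does not depend on $\bc$. We denote it by $L_V$.
\item[(ii)] If $x\in A$ is a non-negative combination of the $a_i$, then $xV\neq 0$ if and
only if $xL_V\neq 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a composition series $0=V_0\subset V_1\subset\dots\subset V_r=V$. Let $k$ be the smallest
index such that $(V_k)_{\bbC}$ contains a non-zero non-negative vector $w$. Take any $\bc$,
and let $\lambda$, $v$ and $f$ be given by Theorem~\ref{thmpf} for the action of
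$a(\bc)$ on $V$.

The row $f$ vanishes on $(a(\bc)-\lambda)(V_k)_{\bbC}$ but not on $w$. So $a(\bc)-\lambda$
is not surjective on $(V_k)_{\bbC}$, that is, $\lambda$ is an eigenvalue on $V_k$. It is not
an eigenvalue on $V_{k-1}$, since its eigenspace is spanned by the positive vector $v$.
Thus $V_k/V_{k-1}$ is the special subquotient for every $\bc$, which proves (i).

If $xV\neq 0$, then $xw'$ is non-zero and non-negative for every positive vector $w'$.
As $v\in(V_k)_{\bbC}$, the vector $xv$ lies in $(V_k)_{\bbC}$ but not in $(V_{k-1})_{\bbC}$.
Hence $xL_V\neq 0$. The converse is clear.
\end{proof}

For a left cell $\cL$, we write $L_{\cL}$ for the special subquotient of $C_{\cL}$.

\subsection{Non-negative homomorphisms}\label{s3.3}

\begin{lemma}\label{lemhom}
If $\varphi:V\to W$ is a non-zero homomorphism of transitive modules whose matrix is
non-negative, then $L_V\cong L_W$.
\end{lemma}

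\begin{proof}
Let $v$ be a positive eigenvector of $a$ on $V$, with eigenvalue $\lambda$. Then $\varphi(v)$
is a non-zero non-negative eigenvector of $a$, so $\lambda$ is the Perron-Frobenius eigenvalue
of $a$ on both $V$ and $W$. It occurs on $\varphi(V)$, and hence on some composition factor
of $\varphi(V)$. This factor is a subquotient of both $V$ and $W$, so it is special for both.
\end{proof}

\section{The bimodule of a two-sided cell}\label{s4}

\subsection{Splitting into left cell modules}\label{s4.1}

Let $\cJ$ be any two-sided cell. Denote by $P$ and $Q$ the matrices of left and right
multiplication by $a$ on $M(\cJ)$. They are non-negative and they commute. Their product is
the matrix of $x\mapsto axa$, which is positive by the definition of a two-sided cell. Let
$u$ and $f$ be a positive column and a positive row given by Theorem~\ref{thmpf} for $PQ$.
Each of them spans a (right or left) eigenspace of $PQ$, and these eigenspaces are preserved
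by $P$ and $Q$. So there are scalars $\mu$ and $\nu$ with
\begin{equation}\label{eq2}
Pu=\mu u,\qquad Qu=\nu u,\qquad fP=\mu f.
\end{equation}
The first and the last eigenvalue agree because both are equal to $fPu/fu$.

\begin{proposition}\label{propsplit}
Different left cells in $\cJ$ are incomparable with respect to $\leq_L$. Consequently,
$M(\cJ)=\bigoplus_{\cL\subset\cJ}C_{\cL}$ as a left module, with matching bases.
\end{proposition}

\begin{proof}
Let $h_i$ be the number of indices $k$ such that $k\leq_L i$. If $j\leq_L i$, then
$h_j\leq h_i$, with equality only if $i$ and $j$ lie in the same left cell. For $i,j\in\cJ$,
we have $P_{ij}>0$ exactly when $j\leq_L i$. By \eqref{eq2},
\begin{displaymath}
\sum_{i,j\in\cJ}(h_i-h_j)\,f_iP_{ij}u_j=
\mu\sum_{i\in\cJ}h_if_iu_i-\mu\sum_{j\in\cJ}h_jf_ju_j=0.
\end{displaymath}
Every summand on the left is non-negative, hence zero. This proves the first claim. It
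follows that each left cell in $\cJ$ spans a left submodule of $M(\cJ)$. This submodule is
the corresponding cell module, by Subsection~\ref{s2.2}.
\end{proof}

\subsection{Comparison of left cells}\label{s4.2}

\begin{corollary}\label{corinv}
For any left cells $\cL,\cL'\subset\cJ$, we have $L_{\cL}\cong L_{\cL'}$.
\end{corollary}

\begin{proof}
The matrix $Q$ is an endomorphism of the left module $M(\cJ)$. By
Proposition~\ref{propsplit}, one of its blocks is a non-negative homomorphism
$C_{\cL}\to C_{\cL'}$. This block is non-zero, because $P$ is block diagonal and $PQ$ is
positive. Now Lemma~\ref{lemhom} applies.
\end{proof}

We denote this common special module by $L_{\cJ}$.

\section{Classification of special modules}\label{s5}

\subsection{The main theorem}\label{s5.1}

\begin{theorem}\label{thmmain}
Every transitive module $V$ has an apex $\cJ$. The cell $\cJ$ is idempotent, it is also the
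apex of $L_V$, and $L_V\cong L_{\cL}$ for every left cell $\cL\subset\cJ$. In particular,
$L_V$ does not depend on the basis of $V$.
\end{theorem}

\begin{proof}
Choose $j$ maximal, with respect to $\leq_J$, subject to $a_jV\neq 0$. Choose a basis vector
$w$ of $V$ such that $a_jw\neq 0$. Let $\cJ$ and $\cL$ be the two-sided cell and the left
cell of $j$. By maximality, $x\mapsto xw$ induces a homomorphism $M(\cJ)\to V$. Its
restriction to the summand $C_{\cL}$ is non-negative and non-zero. Therefore
$L_V\cong L_{\cL}\cong L_{\cJ}$, by Lemma~\ref{lemhom} and Corollary~\ref{corinv}.

By Proposition~\ref{propcone}(ii), the modules $V$, $L_V$ and $C_{\cL}$ are now annihilated
by the same $a_i$. In particular, $a_jC_{\cL}\neq 0$, so $\cJ$ is idempotent. Further,
$a_iV\neq 0$ implies $i\leq_J\cJ$, by \eqref{eq1}. Conversely, if $i\leq_J\cJ$, then $a_j$
occurs in $aa_ia$. As all basis elements act by non-negative matrices, we get
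$aa_iaV\neq 0$ and thus $a_iV\neq 0$. So $\cJ$ is the apex of $V$ and of $L_V$.
\end{proof}

\begin{corollary}\label{corclass}
An idempotent two-sided cell $\cJ$ is the apex of $L_{\cJ}$ and of each $C_{\cL}$ with
$\cL\subset\cJ$. The map $\cJ\mapsto L_{\cJ}$ is a bijection from the set of idempotent
two-sided cells to the set of isomorphism classes of special $A$-modules.
\end{corollary}

\begin{proof}
As $\cJ$ is idempotent, $a_iM(\cJ)\neq 0$ for some $i\in\cJ$. By
Proposition~\ref{propsplit}, we have $a_iC_{\cL}\neq 0$ for some $\cL\subset\cJ$. Together
with \eqref{eq1}, this shows that the apex of $C_{\cL}$ is $\cJ$. By
Proposition~\ref{propcone}(ii) and Corollary~\ref{corinv}, the same holds for $L_{\cJ}$ and
for all other left cells in $\cJ$. Hence $L_{\cJ}$ determines $\cJ$, and the map is
injective. It is surjective by Theorem~\ref{thmmain}.
\end{proof}

\subsection{Description by idempotents}\label{s5.2}

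The bijection in \cite{KM} is also described in terms of idempotents. This description can
be read off from the vector $u$ of Subsection~\ref{s4.1}. Let $\cJ$ be an idempotent
two-sided cell, and let $A_{\cJ}$ be the quotient of $A$ by the ideal spanned by all $a_i$
with $i\not\leq_J\cJ$. We identify $M(\cJ)$ with the ideal of $A_{\cJ}$ spanned by the images
of the $a_j$, where $j\in\cJ$.

\begin{proposition}\label{propidem}
Assume that $\bbR\subset\Bbbk$. Then $A_{\cJ}$ has a primitive idempotent $e$ which is a
positive vector of $M(\cJ)$. For any such $e$, the simple top of $A_{\cJ}e$ is isomorphic
to $L_{\cJ}$.
\end{proposition}

\begin{proof}
By \eqref{eq2}, we have $a(uxu)a=\mu\nu\,uxu$ for all $x\in A_{\cJ}$. As $\mu\nu$ is the
Perron-Frobenius eigenvalue of $PQ$, this gives $uA_{\cJ}u\subset\Bbbk u$. Since $\cJ$ is
idempotent, $u^2$ is non-zero and non-negative, so $u^2=tu$ with $t>0$. Then $e:=u/t$ is an
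idempotent with $eA_{\cJ}e=\Bbbk e$, and is therefore primitive.

For any $e$ as in the statement, the top of $A_{\cJ}e$ is the only simple $A_{\cJ}$-module
not annihilated by $e$. By Corollary~\ref{corclass}, for $\cL\subset\cJ$, the module
$C_{\cL}$ is an $A_{\cJ}$-module and $eC_{\cL}\neq 0$. Thus $eL_{\cJ}\neq 0$, by
Proposition~\ref{propcone}(ii).
\end{proof}

The hypothesis on $\Bbbk$ is not stated in \cite[Proposition~18]{KM}, but some hypothesis is
necessary. The field $\mathbb{Q}[x]/(x^2-x-1)$, with the basis $1,x$, has a single cell and
no idempotent with two positive coordinates. For a general $\Bbbk$, one applies
Proposition~\ref{propidem} to $A_{\bbC}$. The simple module so obtained is the composition
factor of $(L_{\cJ})_{\bbC}$ which carries the Perron-Frobenius eigenvalue. It determines
$L_{\cJ}$: the annihilators of two non-isomorphic simple $A$-modules add up to $A$, so their
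complexifications have no composition factor in common.

\section{An application: recognizing special modules}\label{s6}

Whether a simple module is special can be decided by checking whether a system of linear
equations has a positive solution.

\begin{proposition}\label{proptest}
Assume that $\bbR\subset\Bbbk$. A simple $A$-module $L$ is special if and only if
$a(\bc)L\neq 0$ for all $\bc\in\bbR_{>0}^n$.
\end{proposition}

\begin{proof}
On a special module, each $a(\bc)$ has a positive eigenvalue. Suppose that $L$ is not special.
Let $\overline{L}$ be the module obtained by taking the complex conjugates of the matrices of
the $a_i$ on $L$. Conjugation fixes transitive modules and their Perron-Frobenius eigenvalues,
so it fixes special modules up to isomorphism. Hence $\overline{L}$ is not special either.
The annihilator $I$ of $L\oplus\overline{L}$ is stable under conjugation of coordinates, and
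every simple $A/I$-module is isomorphic to $L$ or to $\overline{L}$.

Let $\cL$ be a left cell. Then $L_{\cL}$ is not a composition factor of $C_{\cL}/IC_{\cL}$,
so $IC_{\cL}$ contains the positive eigenvector of $a$. Lifting this vector and taking the
real part, we find an element $x_{\cL}\in I$ which is a real combination of the $a_i$ with
$i\geq_L\cL$ and has positive coefficients for $i\in\cL$. Put $h(\cL):=h_i$ for $i\in\cL$,
with $h_i$ as in the proof of Proposition~\ref{propsplit}. Each coordinate of
$\sum_{\cL}t^{h(\cL)}x_{\cL}\in I$ is a real polynomial in $t$ with positive leading
coefficient. For large $t$, this sum is therefore an element $a(\bc)$ which annihilates $L$.
\end{proof}

\end{document}
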